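# Bridgeless cubic graphs have at least $2^{n/97}$ perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bridgeless cubic graph on $n$ vertices has at least $2^{n/97}$ perfect matchings. The best previous bound was $2^{n/3656}$. We also show that bridgeless cubic graphs with few short cycles have $(4/3)^{n/2+o(n)}$ perfect matchings, whether or not they are bipartite, and we prove the analogous statement for every degree.

## 1. Introduction

Graphs may have parallel edges but no loops. Let $\mathrm{pm}(G)$ be the number of perfect matchings of $G$. Lovász and Plummer conjectured that $\mathrm{pm}(G)$ is exponential in the number $n$ of vertices when $G$ is cubic and bridgeless.

**Previous results.** Voorhoeve [13] proved $\mathrm{pm}(G)\ge(4/3)^{n/2}$ in the bipartite case, and Schrijver [10] extended this to all degrees. Chudnovsky and Seymour [3] proved the planar case. For general bridgeless cubic graphs, Esperet, Kardoš and Král' [6] gave the first superlinear bound. Esperet, Kardoš, King, Král' and Norine [5] then proved the conjecture with
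$$\mathrm{pm}(G)\ge 2^{n/3656}.$$
To my knowledge this is still the best general bound. In the other direction, Cygan, Pilipczuk and Škrekovski [4] constructed examples with $O(2^{n/17.285})$ perfect matchings.

There are two recent bounds for $\Delta$-regular graphs in which every odd cut has at least $\Delta$ edges. Abdi, Cornuéjols, Dadush and Dalirrooyfard [1] give exponential bounds for $\Delta\ge4$. An OpenAI preprint [9] gives $\Delta^{n/2}(1-1/\Delta)^{(n-2)(\Delta-1)}$, which tends to zero when $\Delta=3$.

**New results.**

**Theorem 1.** Every bridgeless cubic graph $G$ on $n$ vertices satisfies
$$\mathrm{pm}(G)\ge 2^{n/97}.$$
If $G$ is cyclically 4-edge-connected and $n\ge6$, then $\mathrm{pm}(G)\ge3\cdot2^{2n/97}$.

The exponent is more than 37 times the previous one. I do not determine the optimal exponent, but by [4] it is less than 5.7 times ours. For graphs with few short cycles we do obtain the exact exponent.

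**Theorem 2.** Let $\Delta\ge3$ and $s_\Delta=\frac12\ln\big((\Delta-1)^{\Delta-1}/\Delta^{\Delta-2}\big)$. Let $G$ be a simple $\Delta$-regular graph on $n$ vertices in which at least $\Delta$ edges leave every odd set of vertices.

1. If $G$ has girth at least $g$, then $\frac1n\ln\mathrm{pm}(G)\ge s_\Delta-\sqrt{8\Delta/g}$.
2. Along any sequence of such graphs with $n\to\infty$ and with $o(n)$ cycles of each fixed length, $\frac1n\ln\mathrm{pm}(G)\to s_\Delta$.

For $\Delta=3$, the cut condition says that $G$ is bridgeless, and $s_3=\frac12\ln\frac43$. Abért, Csikvári, Frenkel and Kun [2, Theorem 1.5] proved the upper bound $\limsup\le s_\Delta$ in part 2, and proved convergence for bipartite graphs. The new part is the lower bound for non-bipartite graphs.

**Method and credit.** We compare maximum entropy with a sum of one-variable functions through the trace of a Hessian. This idea comes from [9]. For Theorem 1 we apply it on a smaller polytope, where all edge probabilities lie in $[\frac15,\frac35]$, with comparison functions designed for that polytope. This handles cyclically 4-edge-connected graphs in which some vertices are replaced by triangles. A potential function then carries the bound across all other small cuts.

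Edge weights $\frac15$ were used by Kaiser, Král' and Norine [7], distributions with edge probabilities $\frac13$ in [5], and the four matching counts at a 3-edge-cut in [4].

## 2. Tools

Write $\delta(S)$ for the set of edges leaving $S$, and $x(A)=\sum_{e\in A}x_e$. The cut $\delta(S)$ is *odd* if $|S|$ is odd. We identify edge sets with their indicator vectors, and $\mathbf 1$ is the all-one vector. We use the following classical facts; see [11] for (F1)–(F3).

* **(F1)** (Edmonds) The perfect matching polytope $P(G)$ is given by $x\ge0$, $x(\delta(v))=1$ for all vertices $v$, and $x(\delta(S))\ge1$ for all odd cuts.
* **(F2)** (Edmonds–Johnson) The convex hull of the edge sets with all degrees odd is given by $0\le x\le1$ and
$$x(\delta(S)\setminus F)+\sum_{e\in F}(1-x_e)\ge1\qquad(F\subseteq\delta(S),\ |S|+|F|\text{ odd}).$$
* **(F3)** (Balinski) Each vertex of the polytope $\{y\ge0: y(\delta(v))=1\text{ for all }v\}$ is supported on vertex-disjoint edges of value 1 and odd cycles of value $\frac12$.
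* **(F4)** (Uncrossing; see [12, Lemma 2.2]) Let $x\in P(G)$ be positive on all edges. Call an odd set $S$ *tight* if $x(\delta(S))=1$. There is a laminar family of tight sets whose cuts linearly span the cuts of all tight sets.
* **(F5)** (Kotzig; see [8]) A nonempty graph with a unique perfect matching has a bridge in that matching.

Let $\mathrm{Ent}$ denote Shannon entropy with natural logarithms, and let $h(s)=-s\ln s-(1-s)\ln(1-s)$. Let $\mathcal F$ be a nonempty family of edge sets, with convex hull $P$. For $x\in P$ put
$$H(x)=\max\{\mathrm{Ent}(J): J\text{ is a random member of }\mathcal F\text{ with mean }x\}.$$
Then $0\le H\le\ln|\mathcal F|$ and $H$ is concave. A finite concave function on a polytope is lower semicontinuous, so the minima taken below exist.

Let $L_x$ be the direction space of the smallest face of $P$ containing $x$. Let $\Sigma$ be the covariance matrix of the distribution attaining $H(x)$. Note that $\Sigma_{ee}=x_e(1-x_e)$. The next lemma is a subspace version of the trace argument in [9].

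**Lemma 3.** Let $L\subseteq L_x$ be a subspace whose vectors are supported on $E'$. Let $\Phi(x)=\sum_e\varphi_e(x_e)$, where $\varphi_e$ is $C^2$ near $x_e$ for $e\in E'$. Suppose that $x$ is a local minimum of $H-\Phi$ on $x+L$. Then there is a matrix $C$ with range $L$ such that $0\preceq C\preceq\Sigma$ and
$$\dim L\le-\sum_{e\in E'}\varphi_e''(x_e)\,C_{ee}.$$
If $L=L_x$, we may take $C=\Sigma$.

*Proof.* Let $Q$ be the smallest face containing $x$. Every distribution with mean in $Q$ is supported on $Q$. For $\theta\in L_x$ put
$$\Lambda(\theta)=\ln\sum_{J\in\mathcal F\cap Q}e^{\langle\theta,J-x\rangle}.$$
We use the standard duality for exponential families [14, Chapter 3]. The gradient of $\Lambda$ is a diffeomorphism from $L_x$ onto the relative interior of $Q-x$. Its Hessian is the covariance matrix, and its Legendre transform is $z\mapsto-H(x+z)$. Hence $\Sigma$ has range $L_x$, and the Hessian of $H$ at $x$ along $L_x$ is $-\Sigma^{-1}$, the inverse being taken on $L_x$.

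Choose a basis $z_1,z_2,\dots$ of $L_x$ that is orthonormal for the form $\Sigma^{-1}$ and whose first $\dim L$ vectors span $L$. Then $\Sigma=\sum_iz_iz_i^{\mathsf T}$. Put $C=\sum_{i\le\dim L}z_iz_i^{\mathsf T}$. For $i\le\dim L$, the second derivative of $H-\Phi$ in direction $z_i$ is nonnegative, so
$$1\le-\sum_{e\in E'}\varphi_e''(x_e)z_{i,e}^2.$$
Sum these inequalities. ∎

## 3. Cyclically 4-edge-connected graphs with triangles

A *core* is a cubic graph on $N\ge6$ vertices with $|\delta(S)|\ge4$ whenever $2\le|S|\le N-2$. These are exactly the cyclically 4-edge-connected cubic graphs on at least six vertices. A core is simple and triangle-free. Since $|\delta(S)|\equiv|S|\pmod2$, every odd cut that is not of the form $\delta(v)$ has at least five edges.

In this section $G=(V,E)$ is a core, $W\subset V$, and $r\in V\setminus W$. Let $\mathcal F_W$ consist of the edge sets with degree 1 outside $W$ and degree 1 or 3 in $W$. They correspond to the perfect matchings of the graph obtained by replacing each vertex of $W$ by a triangle. The function $H$ refers to $\mathcal F_W$.

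### 3.1 Comparison functions

Define a continuous function $\omega$ on $[\frac15,\frac35]$ by
$$\omega(s)=\min\Big\{\frac1{2s},\ \frac{2-5s}{2s(1-s)}\Big\}\quad\text{for }\tfrac15\le s\le\tfrac25,\qquad\omega(\tfrac45-s)=-\omega(s).$$
The first term is the minimum exactly when $s\le\frac14$. Throughout $[\frac15,\frac35]$ we have
$$s\,\omega(s)\le\tfrac12,\qquad s(1-s)\,\omega(s)\le1-\tfrac52s.\tag{1}$$
Only the second inequality for $s>\frac25$ needs checking. Put $u=\frac45-s$. Since $s(1-s)\ge\frac6{25}$, it suffices to show $\frac6{25}\omega(u)\ge1-\frac52u$. For the two terms defining $\omega(u)$, this follows from $u(1-\frac52u)\le\frac1{10}<\frac3{25}$ and from $u(1-u)\le\frac6{25}$, respectively.

Define $\varphi$ by $\varphi''=-\omega$ and $\varphi(\frac15)=\varphi(\frac25)=0$. Then $\varphi(\frac45-s)=-\varphi(s)$. Put $\beta=3\varphi(\frac13)$. Integrating against the Green function of $[\frac15,\frac25]$ gives
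$$\beta=\int_{1/5}^{1/3}(s-\tfrac15)\,\omega(s)\,ds+2\int_{1/3}^{2/5}(\tfrac25-s)\,\omega(s)\,ds
=6\ln2-5\ln3+\tfrac9{10}\ln5-\tfrac1{10}.$$

Let $\psi$ be $\frac12h$ minus the affine function that makes $\psi(\frac15)=\psi(\frac35)=0$. Thus $-s(1-s)\psi''(s)=\frac12$. Put
$$\gamma=\psi(\tfrac13)=\tfrac12\big(h(\tfrac13)-\tfrac23h(\tfrac15)-\tfrac13h(\tfrac35)\big),\qquad
\tau=\ln3-\mathrm{Ent}(\tfrac15,\tfrac15,\tfrac35).$$
Finally, let $\alpha=(\ln2)/97=0.0071458\ldots$ We need the following numerical values.

| Quantity | Value | Bound |
|---|---|---|
| $\beta$ | $0.014315\ldots$ | $>2\alpha$ |
| $4\gamma$ | $0.15715\ldots$ | $>21.9\,\alpha$ |
| $\tau$ | $0.14834\ldots$ | $<20.8\,\alpha$ |
| $\frac23h(\frac14)$ | $0.37489\ldots$ | $>52\alpha$ |
| $\ln\frac53$ | $0.51082\ldots$ | $>71\alpha$ |

**Lemma 4.** Let $x_1,x_2,x_3\ge\frac15$ have sum 1. Put $X=\mathrm{diag}(x_i)$ and $A=X-xx^{\mathsf T}$. If $0\preceq C\preceq A$, then $\sum_i\omega(x_i)C_{ii}\le\frac12$.

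*Proof.* Let $\Omega=\mathrm{diag}(\omega(x_i))$ and $B=A^{1/2}\Omega A^{1/2}$. Write $C=A^{1/2}RA^{1/2}$ with $0\preceq R\preceq I$. The sum equals $\mathrm{tr}(BR)$, which is at most the sum of the positive eigenvalues of $B$.

The rank of $B$ is at most two. If $B$ has two positive eigenvalues, then by (1) their sum is
$$\mathrm{tr}\,B=\sum_ix_i(1-x_i)\omega(x_i)\le3-\tfrac52=\tfrac12.$$
Otherwise it suffices to bound the largest eigenvalue. By (1), $\Omega\preceq\frac12X^{-1}$. Since $A\preceq X$, we get $B\preceq\frac12A^{1/2}X^{-1}A^{1/2}\preceq\frac12I$. ∎

### 3.2 The main entropy estimate

Let $D$ be a matching, possibly empty, with $V(D)\subseteq W$. Put
$$K=\{x\in[\tfrac15,\tfrac35]^E:\ x_e=\tfrac35\text{ for }e\in D,\quad x(\delta(v))=1\text{ for }v\notin V(D)\}.$$
Let $x^0\in K$ equal $\frac35$ on $D$ and $\frac13$ elsewhere.

**Proposition 5.** We have $K\subseteq\mathrm{conv}\,\mathcal F_W$, and some vertex $x^*$ of $K$ satisfies
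$$H(x^0)\ge\beta(N-2|D|)+4\gamma|D|+H(x^*).$$

*Proof.* Let $x\in K$. The left side of the inequality in (F2) is at least $(|\delta(S)|+|F|)/5$, and this numerator is odd. It is at least 5 unless $F=\emptyset$ and $\delta(S)=\delta(v)$ for some $v$. In that case $x(\delta(v))\ge1$ by the definition of $K$. So $x$ is the mean of a random edge set with all degrees odd. At a vertex outside $V(D)$ the mean degree is 1, so the degree is always 1. This proves the inclusion.

Now define
$$\Phi(x)=\sum_{v\notin V(D)}\ \sum_{e\in\delta(v)}\varphi(x_e)+\sum_{v\in V(D)}\ \sum_{e\in\delta(v)}\psi(x_e).$$
Then $\Phi(x^0)=\beta(N-2|D|)+4\gamma|D|$. Fix $0<\rho<1$ and let $x$ minimize $H-\rho\Phi$ on $K$.

Let $E'=\{e:\frac15<x_e<\frac35\}$. Let $L$ consist of the vectors $z$ supported on $E'$ with $z(\delta(v))=0$ for all $v\notin V(D)$. This is the direction space of the smallest face of $K$ containing $x$, so $L\subseteq L_x$.

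A vertex outside $V(D)$ meets 0, 2 or 3 edges of $E'$, because if two of its values lie in $\{\frac15,\frac35\}$, so does the third. Let $n_2$ and $n_3$ count the vertices outside $V(D)$ meeting two and three edges of $E'$. Let $u$ count the ends of edges of $E'$ that lie in $V(D)$. Then $2|E'|=2n_2+3n_3+u$, so
$$\dim L\ge|E'|-n_2-n_3=\tfrac12(n_3+u).\tag{2}$$

Apply Lemma 3 to $\rho\Phi$, and group the terms by vertices as in the definition of $\Phi$. Apart from the factor $\rho$, the contributions are as follows.

* At a vertex counted by $n_3$, exactly one edge is always chosen. So the corresponding $3\times3$ block of $\Sigma$ is the matrix $A$ of Lemma 4, and the contribution is at most $\frac12$.
* At a vertex counted by $n_2$, the two edges $e,f\in E'$ satisfy $x_e+x_f=\frac45$. Also $z_e=-z_f$ for all $z\in L$, so $C_{ee}=C_{ff}$. The contribution is $(\omega(x_e)+\omega(x_f))C_{ee}=0$.
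* An end counted by $u$ contributes $-\psi''(x_e)C_{ee}\le\frac12$.

Hence $\dim L\le\frac\rho2(n_3+u)$. Together with (2), this forces $n_3=u=\dim L=0$. In particular $x$ is a vertex of $K$.

Each vertex outside $V(D)$ now has values $\frac15,s,\frac45-s$ for some $s$. All values at $V(D)$ lie in $\{\frac15,\frac35\}$. Therefore $\Phi(x)=0$, and minimality gives $H(x^0)\ge\rho\Phi(x^0)+H(x)$. Since $K$ has finitely many vertices, we may let $\rho\to1$. ∎

### 3.3 Additive constants

The induction in Section 4 needs an additive surplus from every core. Put $\eta=H(\frac13\mathbf1)-\ln3$. Distributions with mean $\frac13\mathbf1$ are supported on perfect matchings. Thus $\eta$ is the largest conditional entropy of such a random matching, given its edge at $r$.

**Lemma 6.** We have (a) $\eta\ge52\alpha$, and (b) $\eta\ge\alpha\min\{2N+71,\ 5N-52\}$.

*Proof.* (a) The graph $G-r$ has an even cycle. Otherwise its blocks would be edges and odd cycles of length at least five. It would then have at most $\frac54(N-2)$ edges, whereas it has $\frac32(N-2)$.

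Let $z$ be alternately $+1$ and $-1$ on this cycle and zero elsewhere. Put $x^\pm=\frac13\mathbf1\pm\frac16z$. Every number $z(\delta(S))$ is even, so an odd cut with $k\ge5$ edges has $x^\pm$-weight at least $\frac k3-\frac{k-1}6\ge1$. By (F1), $x^\pm\in P(G)$.

Let $J$ be drawn from the equal mixture of two distributions with means $x^+$ and $x^-$. Its mean is $\frac13\mathbf1$. Choose an edge $e$ with $x^-_e=\frac16$. Let $p_i$ be the probability that $e\in J$, given that $J$ contains the $i$th edge at $r$. Each edge at $r$ has probability $\frac13$ in both distributions, so
$$p_1+p_2+p_3=1,\qquad p_i\le\tfrac12(\tfrac12+1)=\tfrac34.$$
The extreme points of this region are the permutations of $(\frac34,\frac14,0)$. By concavity, $\eta\ge\frac13\sum_ih(p_i)\ge\frac23h(\frac14)$.

(b) Proposition 5 with $D=\emptyset$ gives
$$\eta+\ln3\ge\beta N+H(x^*),\qquad x^*=\tfrac15\mathbf1+\tfrac25y,\tag{3}$$
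where $y$ is a vertex of the polytope in (F3).

Suppose first that $y$ is a perfect matching. Take $y$ with probability $\frac25$, and otherwise sample from the optimal distribution with mean $\frac13\mathbf1$. The resulting mean is $x^*$. The edge at $r$ has entropy $\ln3-\tau$. Given this edge and the initial coin toss, the remaining entropy is $\frac35\eta$. So $H(x^*)\ge\ln3-\tau+\frac35\eta$, and (3) yields
$$\eta\ge\tfrac52(\beta N-\tau)\ge\alpha(5N-52).$$

Otherwise the support of $y$ contains an odd cycle, so some odd cut has $y$-weight zero. Let $k$ be the least size of such a cut. Then $k\ge5$. Put $x'=\frac1k\mathbf1+(1-\frac3k)y$.

By (F3), every cut has integer $y$-weight. An odd cut of $y$-weight zero has at least $k$ edges, and any other odd cut has $x'$-weight at least $\frac3k+(1-\frac3k)$. Hence $x'\in P(G)$. A random perfect matching with mean $x'$ uses exactly one edge of the chosen $k$-edge cut, and this edge is uniform. So $H(x')\ge\ln5$.

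The point $x^*$ lies on the segment from $\frac13\mathbf1$ to $x'$, and $H(x^*)<H(\frac13\mathbf1)$ by (3). Concavity therefore gives $H(x^*)\ge\ln5$. Now (3) yields $\eta\ge\beta N+\ln\frac53\ge\alpha(2N+71)$. ∎

Using (a) for $N\le26$ and (b) for larger $N$, we get $\eta\ge2\alpha N$. Since $\mathrm{pm}(G)\ge3e^\eta$, this proves the second assertion of Theorem 1.

**Proposition 7.** Let $t=N-1+2|W|$. There is a random $J\in\mathcal F_W$ in which each edge with an end outside $W$ has probability $\frac13$, and
$$\mathrm{Ent}(J)-\ln3\ge\alpha(t+11).$$
If $t>70$, the right side can be replaced by $\alpha(t+27)$.

*Proof.* Put $j=\max\{0,|W|-N/2\}$, so that $t\le2N-1+2j$. Any perfect matching has at least $j$ edges inside $W$. Let $D$ consist of $j$ of them, and apply Proposition 5. Since $r\notin V(D)$, the entropy of the edge at $r$ shows that $H(x^*)\ge\ln3-\tau$. Hence
$$H(x^0)-\ln3\ge\alpha(2N+17.9j-20.8)\ge\alpha(t+15.9j-19.8).$$
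This proves the first assertion for $j\ge2$ and the second for $j\ge3$.

In the remaining cases use the optimal distribution with mean $\frac13\mathbf1$.

* If $j\le1$ and $N\le20$, then $t+11\le52$, and Lemma 6(a) applies.
* If $j\le1$ and $N\ge22$, then $t+11\le2N+12\le5N-52$, and Lemma 6(b) applies.
* If $j\le2$ and $t>70$, then $N\ge34$. So $t+27\le2N+30\le5N-52$, and Lemma 6(b) applies. ∎

For small cores we also use the following known fact (see [6]).

**Lemma 8.** Every edge of a core lies in at least two perfect matchings.

*Proof.* Every edge $uv$ lies in one, since $\frac13\mathbf1\in P(G)$. Suppose it lies in only one. By (F5), the vertices of $G-u-v$ split into two odd sets $S,S'$ joined by a single edge. In $G$ we then have $|\delta(S)|+|\delta(S')|=6$. So both sets are single vertices and $N=4$, a contradiction. ∎

## 4. All bridgeless cubic graphs

Let $G$ be a connected bridgeless cubic graph. A *tripod* is a vertex set $T$ with $|\delta(T)|=3$. A *covering* of $T$ is a set of edges, each meeting $T$, that covers every vertex of $T$ exactly once. By parity it contains one or three edges of $\delta(T)$.

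The *counts* of $T$ are $(a,b,c;d)$. Here $a,b,c$ count the coverings containing only the first, second or third edge of $\delta(T)$, and $d$ counts those containing all three. A single vertex has counts $(1,1,1;0)$, and a triangle has counts $(1,1,1;1)$. We call these tripods *small* and all others *large*.

Put $\lambda=e^{3\alpha}=2^{3/97}$ and $\kappa=\lambda^4-1$. Note that $\lambda^{32}<2$, $\lambda^{97}=8$ and $\kappa(1+\kappa)<1$. Define
$$p(T)=abc,\qquad q(T)=\big(a+\kappa\min\{a,d\}\big)\big(b+\kappa\min\{b,d\}\big)\big(c+\kappa\min\{c,d\}\big).$$
The potential $q$ is nondecreasing in each count, and $p\le q\le\lambda^{12}p$.

**Proposition 9.** Every large tripod satisfies $q(T)\ge\lambda^{|T|+27}$, and hence $p(T)\ge\lambda^{|T|+15}$.

*Proof.* We use induction on $|T|$. Partition $T$ into at least two tripods, using as few as possible. Such partitions exist, for example the partition into single vertices. By induction, each part $T_v$ satisfies
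$$p(T_v)\ge\lambda^{|T_v|+15}\ \text{ if it is large},\qquad p(T_v)=1\ge\lambda^{|T_v|-3}\ \text{ if it is small}.\tag{4}$$

Shrink each part $T_v$ to a vertex $v$, and shrink $V(G)\setminus T$ to a vertex $r$. This gives a 2-edge-connected cubic graph $G_0$ on $N\ge4$ vertices. If $N=4$, then $G_0$ is $K_4$ or a 4-cycle with two opposite edges doubled.

If $N\ge6$, then $G_0$ is a core. Indeed, given a 3-edge-cut with at least three vertices on each side, we could merge the parts on the side not containing $r$, contrary to minimality. A 2-edge-cut would produce such a 3-edge-cut, by moving an end of a cut edge out of a side with at least four vertices.

Let $W$ be the set of vertices $v$ for which $T_v$ is a triangle, and define $\mathcal F_W$ in $G_0$ as before. Let $J\in\mathcal F_W$ be random, with probability $\frac13$ for each edge having an end outside $W$. Extend $J$ uniformly at random to a covering $M$ of $T$. The extensions in different parts are independent, and the extension in a triangle is unique. Thus
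$$\mathrm{Ent}(M)=\mathrm{Ent}(J)+\tfrac13\sum_v\ln p(T_v).$$
Conditioning on the edge at $r$ gives $\mathrm{Ent}(M)\le\ln3+\frac13\ln p(T)$. Therefore
$$p(T)\ge e^{3(\mathrm{Ent}(J)-\ln3)}\prod_vp(T_v).\tag{5}$$
Let $k$ be the number of large parts. Since $q\ge p$, it is enough in any case to prove $p(T)\ge\lambda^{|T|+27}$.

**Case 1: $G_0$ is a core.** With $t=N-1+2|W|$ we have $|T|=t+\sum_{T_v\text{ large}}(|T_v|-1)$. Proposition 7, (4) and (5) give
$$p(T)\ge\lambda^{|T|+11+16k},$$
which suffices if $k\ge1$. If $k=0$, then $|T|=t$. For $t>70$, use the second assertion of Proposition 7. For $t\le70$, Lemma 8 gives $p(T)\ge8=\lambda^{97}\ge\lambda^{|T|+27}$.

**Case 2: $G_0$ is the 4-cycle with two doubled edges.** Choose the edge at $r$ uniformly, and complete it uniformly to a perfect matching $J$. Every edge has probability $\frac13$, and $\mathrm{Ent}(J)=\ln3+\frac23\ln2$. By (4) and (5),
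$$p(T)\ge4\lambda^{|T|-9}\ge\lambda^{|T|+27}.$$

**Case 3: $G_0=K_4$.** If $k\ge2$, let $J$ be a uniform perfect matching. Then (4) and (5) give $p(T)\ge\lambda^{|T|+15+15-3}$, as required.

If $k=0$, then $w=|W|\ge1$ because $T$ is large, and $|T|=3+2w$. For each $v\in W$, the star at $v$ gives a second covering that uses only the boundary edge $vr$. Hence
$$p(T)\ge2^w\ge\lambda^{32w}\ge\lambda^{|T|+27}.$$

Finally, let $k=1$. Let $T'$ be the large part, with counts $(a,b,c;d)$, where $a$ corresponds to its edge to $r$. Consider the three perfect matchings of $K_4$, the star at $T'$ and the star at $r$. They show that the counts of $T$, suitably ordered, are at least
$$(a+d,\ b,\ c;\ a).$$
If both other parts are triangles, their stars raise the second and third counts to $b+c$ each. In that case, and also when $d\ge a$, we get
$$p(T)\ge2p(T')\ge\lambda^{|T'|+47}.$$
This suffices because $|T|\le|T'|+6$.

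Otherwise $|T|\le|T'|+4$ and $d<a$. Compare the three factors of $q$ at $(a+d,b,c;a)$ with those at $(a,b,c;d)$. The last two do not decrease. The first is
$$a+d+\kappa a\ge(1+\kappa)(a+\kappa d).$$
So $q(T)\ge\lambda^4q(T')\ge\lambda^{|T|+27}$ by induction. ∎

**Proof of Theorem 1.** The second assertion was proved after Lemma 6. For the first, we may assume that $G$ is connected, since $\mathrm{pm}$ is multiplicative over components. If $n\le4$, then $\mathrm{pm}(G)\ge3$. Otherwise, for any vertex $r$, the set $T=V(G)\setminus\{r\}$ is a large tripod. By the AM–GM inequality and Proposition 9,
$$\mathrm{pm}(G)=a+b+c\ge3\,p(T)^{1/3}\ge3\cdot2^{(n+14)/97}.\qquad∎$$

## 5. Graphs with few short cycles

In this section $G$ is any graph with a perfect matching, and $H$ refers to the family of its perfect matchings.

**Theorem 10.** Let $G$ have $n\ge2$ vertices and $m$ edges. Let $D$ be a set of edges meeting every cycle of length less than $g$. Then every $x\in P(G)$ satisfies
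$$H(x)\ge\sum_e\big((1-x_e)\ln(1-x_e)-x_e\ln x_e\big)-4\sqrt{m\,(n/g+|D|)}.$$

The key step is to show that tight odd cuts remove few dimensions.

**Lemma 11.** Let $x\in P(G)$, let $E'=\{e:0<x_e<1\}$, and let $R\ge1$ be real. Then $\dim L_x\ge\sum_{e\in E'}f_e(x_e)$, where
$$f_e(s)=1-2s-(1-s)^R-\frac{8R}g\,s-4R\,\mathbb 1[e\in D].$$

*Proof.* We may assume $E'\ne\emptyset$. Work in the graph $G'$ formed by $E'$ and its ends. It has $n'=2x(E')$ vertices, and $x$ restricts to a positive point of $P(G')$. The largest number $\nu$ of vertex-disjoint cycles in $G'$ satisfies
$$\nu\le n'/g+|D\cap E'|.\tag{6}$$
By (F1) and (F4), there is a laminar family $\mathcal L$ of tight sets such that $L_x$ consists of the vectors $z$ on $E'$ with $z(\delta(v))=0$ for all $v$ and $z(\delta(S))=0$ for all $S\in\mathcal L$.

Suppose that $S\in\mathcal L$ induces a forest, with colour classes $X,Y$ and $|X|>|Y|$. The weight leaving $S$ from $X$ exceeds the weight leaving $S$ from $Y$ by $|X|-|Y|\ge1$. As $S$ is tight and $x$ is positive, no edge leaves $S$ from $Y$. So
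$$z(\delta(S))=\sum_{v\in X}z(\delta(v))-\sum_{v\in Y}z(\delta(v)),$$
and the equation for $S$ is redundant. We may therefore assume that every member of $\mathcal L$ contains a cycle.

View $\mathcal L$ as a rooted forest under inclusion, with $\ell$ leaves. It splits into at most $2\ell$ chains $S_1\subset S_2\subset\cdots$ in which $S_i$ is the only child of $S_{i+1}$. Starting from the bottom, cut each chain greedily into maximal intervals $S_i,\dots,S_j$ such that $S_j\setminus S_i$ induces a forest.

If an interval is not the last in its chain, then $S_{j+1}\setminus S_i$ contains a cycle. These sets are disjoint from each other and from the leaves. So the number of intervals is at most $2\ell+(\nu-\ell)\le2\nu$. Let $Z$ be the union of the cuts of the first and last members of all intervals. Then $x(Z)\le4\nu$.

Let $z$ vanish on $Z$ and satisfy $z(\delta(v))=0$ for all $v$. For each interval, $z$ vanishes on the edges leaving $S_j\setminus S_i$. Removing leaves of the induced forest one at a time shows that $z$ also vanishes inside this set. Hence $z$ vanishes on the cut of every member of the interval, and $z\in L_x$. Thus
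$$\dim L_x\ge|E'|-n'-|Z|.$$
Bernoulli's inequality $1\le Rs+(1-s)^R$ gives $|Z|\le4R\nu+\sum_{e\in E'}(1-x_e)^R$. Now substitute (6) and $n'=2x(E')$. ∎

**Proof of Theorem 10.** Put $R=\frac12\sqrt{m/(n/g+|D|)}$. If $R<1$, the error term exceeds $2m$ and the claimed bound is negative. So assume $R\ge1$, and define
$$\varphi_e(s)=\int_0^1\frac{\min\{s,u\}-su}{u(1-u)}\,f_e(u)\,du,\qquad\Phi(x)=\sum_e\varphi_e(x_e).$$
The kernel lies in $[0,1]$. Each $\varphi_e$ is continuous on $[0,1]$, vanishes at both ends, and satisfies $-s(1-s)\varphi_e''(s)=f_e(s)$ in between.

Fix $0<\rho<1$ and let $x$ minimize $H-\rho\Phi$ on $P(G)$. Lemma 3 with $L=L_x$ and Lemma 11 give
$$\dim L_x\le\rho\sum_{e\in E'}f_e(x_e)\le\rho\dim L_x.$$
So $x$ is a perfect matching, and $H(x)=\Phi(x)=0$. Letting $\rho\to1$ shows that $H\ge\Phi$ on all of $P(G)$.

The integral transform above sends

* $1-2s$ to $(1-s)\ln(1-s)-s\ln s$;
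* $(1-s)^R$ to a function bounded by $1/R$;
* $s$ to $-(1-s)\ln(1-s)\le s$;
* $1$ to $h(s)\le1$.

Since $\sum_ex_e=n/2$, the last three terms of the functions $f_e$ cost at most $m/R+4R(n/g+|D|)$ in total. This is the stated error term. ∎

**Proof of Theorem 2.** By (F1), $\frac1\Delta\mathbf1\in P(G)$. At this point the sum in Theorem 10 equals $ns_\Delta$. Taking $D=\emptyset$ and $m=\Delta n/2$ gives part 1.

For part 2, fix $g$ and let $D$ contain one edge from each cycle of length less than $g$. Then $|D|=o(n)$, so
$$\liminf\tfrac1n\ln\mathrm{pm}(G)\ge s_\Delta-\sqrt{8\Delta/g}.$$
Let $g\to\infty$. The bound $\limsup\frac1n\ln\mathrm{pm}(G)\le s_\Delta$ holds for every sequence of $\Delta$-regular graphs with $o(n)$ cycles of each fixed length [2, Theorem 1.5(b)]. ∎
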